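\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\on}{\operatorname}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Bunn}{\on{Bun}^{\circ}}
\newcommand{\Op}{\on{Op}}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcU}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\bfe}{\mathbf e}
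\newcommand{\ppart}{(\!(t)\!)}

\begin{document}

\title[Hecke operators and the column determinant]{Hecke operators,
  opers and the column determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof, Frenkel and Kazhdan
that the first Hecke operator for $PGL_n$ on a complex curve satisfies
the universal oper equation. The Hecke operator is an average over the
unitary group, and the universal oper is a column determinant which
commutes with this group. Every entry of the last column annihilates
the half-density being averaged, and the equation follows. The proof
uses neither the Hecke eigensheaf theorem of Beilinson and Drinfeld
nor the theory of $D$-modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The analytic Langlands correspondence for a complex curve $X$ concerns
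two families of operators on half-densities on the moduli space of
$G$-bundles on $X$: the Hecke operators, which are integral operators,
and the quantum Hitchin Hamiltonians, which are differential
operators. For $G=PGL_n$, P. Etingof, E. Frenkel and D. Kazhdan
\cite{EFK1} linked the two families by a differential equation along
$X$. Subject to their compactness conjecture, it determines the Hecke
eigenvalues, up to a scalar, in terms of opers with real monodromy.

They deduce this equation from the Hecke eigensheaf theorem of
A. Beilinson and V. Drinfeld \cite{BD}. In this paper we derive it,
in the same generality, from the definitions of the operators that
appear in it.

\subsection{The Hecke operator}    \label{hecke}

Let $X$ be a smooth connected projective curve over $\C$ of genus at
least $2$, and let $G=PGL_n$, $n\geq 2$. Write $\Bun_G$ for the stack
of $G$-bundles on $X$ and $K_{\Bun}$ for its canonical bundle. The
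stable bundles with no non-trivial automorphisms form a smooth variety
$\Bunn_G$, open in $\Bun_G$. For a holomorphic line bundle $\mathcal
L$, let $|\mathcal L|$ be the $C^\infty$ line bundle obtained by
taking absolute values of the transition functions. A {\em
half-density} is a section of $|K_{\Bun}|$.

The coweight $\omega_1$ is conjugate to the loop
$$
g=\on{diag}(1,\ldots,1,t)\in G\ppart.
$$
A point of the Hecke correspondence $Z$ consists of two $G$-bundles
$\mcF,\mcP$, a point $x\in X$, and an identification of $\mcF$ with
$\mcP$ off $x$. It is required that for some section $\ga$ of $\mcP$
on the formal disc at $x$, with coordinate $t$, the section $\ga g$
extends to a section of $\mcF$ on this disc. Let $q_1,q_2,q_3$ send
such a point to $\mcF,\mcP,x$. Both $q_1\times q_3$ and $q_2\times
q_3$ are $\mP^{n-1}$-bundles. We write $Z_{\mcP,x}$ for the fibers of
the latter and $K_2$ for its relative canonical bundle. There is an
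algebraic isomorphism
\begin{equation}    \label{b}
b: q_1^*K_{\Bun}\overset{\sim}\longrightarrow q_2^*K_{\Bun}\otimes
K_2^{2}\otimes q_3^*K_X^{1-n},
\end{equation}
denoted by $a^2$ in \cite{EFK1}. In Lemma \ref{average} we construct
it and show that it is unique up to a locally constant factor.

Let $V_G(\omega_1)$ be the space of smooth half-densities on $\Bunn_G$
whose support is a compact subset of $\{\mcF \mid
q_2(q_1^{-1}(\mcF))\subset\Bunn_G\}$. For $f\in V_G(\omega_1)$, the
set $q_1^{-1}(\on{supp}f)$ is a compact subset of the manifold
$q_2^{-1}(\Bunn_G)$, so $q_1^*f$ extends by zero to a smooth section
on this manifold. The {\em Hecke operator} is given by
$$
(\wh H_{\omega_1}f)(\mcP,x)=\int_{Z_{\mcP,x}}|b|(q_1^*f).
$$
The result is a smooth section of $|K_{\Bun}|\boxtimes|K_X|^{1-n}$ on
$\Bunn_G\times X$.

\subsection{The universal oper}

If $n$ is even, fix a square root of $K_X$. Let $\Op(X)$ be the
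affine space of $SL_n$-opers in scalar form, that is, of holomorphic
differential operators $K_X^{(1-n)/2}\to K_X^{(n+1)/2}$ which in a
local coordinate read
$$
P=\pa_x^n+P_2(x)\pa_x^{n-2}+\ldots+P_n(x).
$$
Let $D_G$ be the algebra of global holomorphic differential operators
on $K_{\Bun}^{1/2}$ over a connected component of $\Bun_G$. It acts
on smooth half-densities. Beilinson and Drinfeld defined an
isomorphism
\begin{equation}    \label{BDiso}
D_G\simeq\on{Fun}\Op(X),
\end{equation}
which we recall in Section \ref{center}. Let $D_m(x)\in D_G$
correspond to the function $P\mapsto P_m(x)$. The {\em universal oper}
is the operator
$$
\sigma=\pa_x^n+D_2(x)\pa_x^{n-2}+\ldots+D_n(x).
$$

\begin{theorem}[\cite{EFK1}, Theorem 1.18]    \label{mainthm}
For every $f\in V_G(\omega_1)$,
$$
\sigma\cdot\wh H_{\omega_1}f=0,\qquad
\ol\sigma\cdot\wh H_{\omega_1}f=0.
$$
\end{theorem}

Our proof runs as follows. On the space of bundles trivialized near a
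moving point $x$, we have the derivative $\tau$ along $x$ and the
action of the loops $E_{ij}[-1]=E_{ij}t^{-1}$. Put
\begin{equation}    \label{C}
A_{ij}=\delta_{ij}\tau+E_{ij}[-1],\qquad
C=\sum_{w\in \mathfrak S_n}\on{sgn}(w)\,A_{w(1)1}\cdots A_{w(n)n}.
\end{equation}
The column determinant $C$ commutes with $G$ and induces $\sigma$. The
half-density $\wh H_{\omega_1}f$ is the $PU_n$-average of the
translate $v$ of $f$ by $g$. The last column of the matrix $A$ is
$$
gE_{1n}g^{-1},\quad\ldots,\quad gE_{n-1,n}\,g^{-1},\quad g\tau g^{-1}.
$$
Since $E_{in}$ and $\tau$ annihilate $f$, this column annihilates
$v$. So every term of $C$ annihilates $v$, and $C$ annihilates its
average.

\subsection{Earlier work}

The proof in \cite{EFK1} starts from the Hecke eigensheaf property of
the sheaf of twisted differential operators on $\Bun_G$, together with
the identification of a distinguished section of its Hecke transform
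(\cite{BD}, Theorems 5.2.9, 5.4.11, 5.4.12 and Proposition 8.1.5). It
then develops a comparison between integral transforms of $D$-modules
and of smooth functions, and applies it on an open set where the Hecke
correspondence is a closed embedding. None of these steps is needed
here. From \cite{BD} we take only the construction of \eqref{BDiso},
without which $\sigma$ is not defined.

The ingredients of our argument have the following sources. The
determinant \eqref{C} goes back to D. Talalaev \cite{Ta}. Its relation
to the center at the critical level and to opers (Proposition
\ref{cdet}) is due to A. Chervov and Talalaev \cite{CT} and to Chervov
and A. Molev \cite{CM}. We include a short proof, written in the
exterior algebra calculus for Manin matrices \cite{CFR}. Chervov and
Talalaev also observed that such a determinant turns a first order
Knizhnik--Zamolodchikov system into a scalar equation; see \cite{CF},
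Sect. 4.1.1. The isomorphism \eqref{b} comes from \cite{BD} and
\cite{BK}.

In conformal field theory, translation by $g$ is called spectral
flow. J. Teschner related it to Hecke modifications in \cite{Te},
Sect. 8.5 (see also \cite{AFW}). D. Gaiotto and E. Witten
(\cite{GW}, Sect. 8) described Hecke operators as averages of spectral
flow operators, and explained the second order equation in this
way. For $PGL_2$ and $\mP^1$ with parabolic points, the equation is
checked by a direct calculation in \cite{EFK2}. The closest work in
higher rank is that of S. Jeong, N. Lee and N. Nekrasov
\cite{JLN}. Working in genus zero and by methods of gauge theory, they
put the constraints imposed by spectral flow in matrix form and obtain
the universal oper equation for a Hecke operator defined by a contour
integral. Lemmas \ref{average} and \ref{column} are versions of these
ideas for half-densities. Our contribution is to combine them with the
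$G$-invariance of $C$. This gives a complete proof in every rank and
genus, in which the integrand vanishes identically.

\subsection{The structure of the paper}

Section \ref{gen} recalls the definition of \eqref{BDiso}. In Section
\ref{det} we identify $\sigma$ with $C$. In Section \ref{main} we
write the Hecke operator as an average and prove Theorem
\ref{mainthm}.

\section{Generalities on the critical level}    \label{gen}

The material of this section is standard. For Sections \ref{lines} and
\ref{action}, see \cite{BD}, Sects. 2.5--2.8, and also \cite{BL} and
\cite{BF}.

\subsection{Determinant lines}    \label{lines}

Theorem \ref{mainthm} is local in $x$. We therefore let $x$ vary in a
chart $X'\subset X$ with coordinate $z$, trivialize $K_X$ by $dz$, and
use $t=z-z(x)$ as the formal coordinate at $x$. Let
$\g=\mathfrak{gl}_n/\C$, let $E_{ij}\in\g$ be the images of the matrix
units, and put $E_{ij}[r]=E_{ij}t^r$ and $\tau=-\pa_t$. The Lie
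algebra $\mathfrak a=\C\tau\ltimes\g[t,t^{-1}]$ is graded by $\deg
t=1$, $\deg\tau=-1$.

Let $\wh M$ be the space of triples $p=(\mcP,x,\ga)$, where $x\in X'$
and $\ga$ is a section of the $G$-bundle $\mcP$ on the formal disc at
$x$. Put $\pi(p)=\mcP$. The group $G\ppart$ acts on $\wh M$ from the
right: one gets $ph$ by regluing $\mcP$ at $x$ so that $\ga h$ becomes
a regular section. Likewise $\mathfrak a$ acts by vector fields, where
$\tau$ moves $x$ with unit speed and leaves $\mcP$ and $\ga$
unchanged. We write $pe^{\ep\xi}$, with $\ep^2=0$, for the
displacement of $p$ along $\xi\in\mathfrak a$.

For a $\C[[t]]$-lattice $L\subset\g\ppart$, use $\ga$ to glue $L$ to
the adjoint bundle $\g_\mcP|_{X\setminus x}$, and let $\Delta_p(L)$ be
the determinant of cohomology $\det H^0\otimes(\det H^1)^{-1}$ of the
resulting vector bundle on $X$. For $L_0=\g[[t]]$, the line
$\Delta_p(L_0)$ is the fiber of $\pi^*K_{\Bun}$ at $p$. Put
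$(L:L')=\det(L/L'')\otimes\det(L'/L'')^{-1}$, where $L''$ is any
lattice contained in both $L$ and $L'$. There are canonical
identifications
\begin{equation}    \label{taut}
\Delta_p(L)=\Delta_p(L')\otimes(L:L'),\qquad
\Delta_{ph}(L)=\Delta_p(hL).
\end{equation}
Here $h\in G\ppart$, or $h=e^{\ep\xi}$ and we work over $\C[\ep]$; the
action on lattices is the adjoint one. The first identification comes
from the long exact sequence of cohomology. In the second, both sides
refer to the same vector bundle. They are compatible through the map
$h:(L:L')\to(hL:hL')$.

\subsection{The action on half-densities}    \label{action}

By \eqref{taut}, a generator $\ell$ of the $\C[\ep]$-module
$(e^{\ep\xi}L_0:L_0)$ with $\ell\equiv1 \bmod \ep$ lifts $\xi$ to an
operator on local holomorphic sections $\nu$ of $\pi^*K_{\Bun}$:
\begin{equation}    \label{lift}
\nu(pe^{\ep\xi})=\bigl(\nu(p)+\ep\,(\xi\nu)(p)\bigr)\otimes\ell.
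\end{equation}
The pairs $(\xi,\ell)$ form the Tate central extension of $\mathfrak
a$. It is graded, with the center in degree $0$, and it has a standard
linear splitting $\xi\mapsto(\xi,\ell_\xi)$. If $\xi$ preserves $L_0$,
then $\ell_\xi=1$. If $\xi$ has degree $d\neq0$, one takes its unique
lift of degree $d$. In other words,
\begin{equation}    \label{homog}
\text{$\ell_\xi$ is the unique $\ell$ which has degree $0$ when
$\deg\ep=-d$.}
\end{equation}

The space $\pi^{-1}(\Bunn_G)$ is the inverse limit of the complex
manifolds $M_N$, $N\geq1$, on which $\ga$ is remembered modulo
$t^N$. Let $\mcC$ be the union over $N$ of the spaces of smooth
sections of $|\pi^*K_{\Bun}|$ on $M_N$. An element $\xi\in\mathfrak a$
acts on $\mcC$ by the holomorphic differential operator
\begin{equation}    \label{half}
\xi(\varphi|\nu|)=\Bigl(\xi\varphi+\frac{\xi\nu}{2\nu}\,\varphi\Bigr)|\nu|,
\end{equation}
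where $\varphi$ is a smooth function and $\nu$ is holomorphic and
non-vanishing. This is the action of critical level. That is,
$[\tau,E_{ij}[r]]=-rE_{ij}[r-1]$ and
\begin{multline}    \label{rel}
[E_{ij}[r],E_{kl}[s]]=\delta_{jk}E_{il}[r+s]-\delta_{il}E_{kj}[r+s]\\
-r\delta_{r,-s}(n\delta_{jk}\delta_{il}-\delta_{ij}\delta_{kl}).
\end{multline}
Let $\mcU$ be the associative algebra generated by the vector space
$\mathfrak a$ with these relations. The group $G$ acts on $\mcC$ by
$(h\cdot v)(p)=v(ph)$, and $h\xi h^{-1}=\on{Ad}_h\xi$ as operators.

By pull-back, we regard a smooth family $\Phi(\mcP,x)$ of
half-densities on $\Bunn_G$ as an element of $\mcC$. Then
$\g[t]\Phi=0$ and $\tau\Phi=\pa_x\Phi$.

\subsection{The center and opers}    \label{center}

Put $\g_-=t^{-1}\g[t^{-1}]$ and identify $U(\g_-)$ with the vacuum
module of critical level. Let $\z\subset U(\g_-)$ be the space of
vectors annihilated by $\g[t]$. The action of $S\in\z$ on $\mcC$
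descends to $\Bun_G$: for each $x$ there is $S(x)\in D_G$ such that
$S\Phi=S(x)\Phi$ for all $\Phi$ as above. The isomorphism
\eqref{BDiso} is defined in two steps.

\begin{enumerate}
\item[(a)] The Feigin--Frenkel isomorphism (\cite{FF}; \cite{Fr},
Ch. 8; see also \cite{MM}) attaches to $S\in\z$ a function $F_S$ on
opers on the formal disc. Let $I\subset U(\g_-)$ be the left ideal
generated by the $E_{ij}[r]$ with $i>j$, $r<0$. Modulo $I$, the
element $S$ is a polynomial in the $E_{ii}[r]$. Any oper on the formal
disc can be factored as
\begin{equation}    \label{miura}
(\pa_t+u_n(t))\cdots(\pa_t+u_1(t)),\qquad \textstyle\sum_i u_i=0.
\end{equation}
The value of $F_S$ on it is the value of this polynomial at
$E_{ii}[-r-1]=u_i^{(r)}(0)/r!$, $r\geq0$.

\item[(b)] The isomorphism \eqref{BDiso} sends $S(x)$ to the function
whose value at $P\in\Op(X)$ is the value of $F_S$ on the restriction
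of $P$ to the formal disc at $x$ (\cite{BD}, Sects. 2.7, 3.2 and 3.3).
\end{enumerate}

\section{The column determinant}    \label{det}

Moving $\tau$ to the right in \eqref{C}, write
$$
C=\tau^n+S_1\tau^{n-1}+\ldots+S_n\in\mcU,\qquad S_m\in U(\g_-).
$$
Note that $S_1=\sum_iE_{ii}[-1]=0$.

\begin{proposition}[\cite{CT,CM}]    \label{cdet}
\hfill
\begin{enumerate}
\item $\on{Ad}_hC=C$ for all $h\in G$.
\item $S_m\in\z$ for all $m$.
\item $C\equiv A_{nn}\cdots A_{11}$ modulo $I[\tau]=\sum_m I\tau^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tensor $\mcU$ with the exterior algebra on $\psi_1,\ldots,\psi_n$ and
put $\eta_j=\sum_i\psi_iA_{ij}$. Then
\begin{equation}    \label{eta}
\eta_1\cdots\eta_n=\psi_1\cdots\psi_n\,C.
\end{equation}
The commutator
$$
[A_{ij},A_{kl}]=(\delta_{ij}E_{kl}+\delta_{kj}E_{il}
-\delta_{kl}E_{ij}-\delta_{il}E_{kj})[-2]
$$
is symmetric in $i$ and $k$. Hence $\eta_j\eta_l=-\eta_l\eta_j$ for
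all $j,l$. The $\eta_j$ also anticommute with the $\psi_i$.

(1) $\on{Ad}_h$ replaces the matrix $A$ by $BAB^{-1}$, where $B$ is
the transpose of a matrix representing $h$. The left factor is a
linear change of the $\psi_i$, and the right factor is a linear change
of the $\eta_j$. By \eqref{eta}, they multiply $C$ by $\det B$ and by
$\det B^{-1}$.

(2) We compute modulo the left ideal $\mcU\g[t]$. The quotient
$\bigoplus_m U(\g_-)\tau^m$ is a direct sum of vacuum modules, so we
must show that $\g[t]C\equiv0$. The Lie algebra $\g[t]$ is generated
by $\g$ and $E_{n1}[1]$, so by (1) it suffices to treat
$E_{n1}[1]$. By \eqref{rel}, $[E_{n1}[1],\eta_n]\equiv-n\psi_1$, and
for $j<n$,
$$
\theta_j:=[E_{n1}[1],\eta_j]=\psi_jE_{n1}+\psi_1E_{nj},\qquad
[E_{nj},\eta_l]=\psi_jA_{nl}-\delta_{nl}\eta_j.
$$
Since $\psi_j\psi_1+\psi_1\psi_j=0$, it follows that
$$
\theta_j\eta_l+\eta_l\theta_j=\delta_{nl}(\eta_j\psi_1+\eta_1\psi_j).
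$$
Moving $\theta_j$ to the right end of the product, we find
$$
\eta_1\cdots\eta_{j-1}\,\theta_j\,\eta_{j+1}\cdots\eta_n\equiv
(1+\delta_{j1})\,\eta_1\cdots\eta_{n-1}\psi_1 .
$$
The coefficients for $j=1,\ldots,n-1$ add up to $n$. Therefore
$$
E_{n1}[1]\,\eta_1\cdots\eta_n\equiv(n-n)\,\eta_1\cdots\eta_{n-1}\psi_1=0.
$$

(3) Reversing the order of the factors on both sides of \eqref{eta}
gives $C=\sum_w\on{sgn}(w)A_{w(n)n}\cdots A_{w(1)1}$. If $w\neq1$ and
$j$ is the least index moved by $w$, then $w(j)>j$, and the term of
$w$ ends in $E_{w(j)j}[-1]A_{j-1,j-1}\cdots A_{11}$. This term lies in
$I[\tau]$, because $\tau$ and the $A_{ii}$ normalize the span of the
generators of $I$.
\end{proof}

\begin{corollary}    \label{sigmaC}
$\sigma\cdot\Phi=C\Phi$ for every smooth family $\Phi(\mcP,x)$ of
half-densities on $\Bunn_G$.
\end{corollary}

\begin{proof}
The substitution in (a) sends
$(\on{ad}\tau)^rE_{ii}[-1]=r!\,E_{ii}[-r-1]$ to $u_i^{(r)}(0)$. So by
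Proposition \ref{cdet}(2),(3), the value of $F_{S_m}$ on the operator
\eqref{miura} is its coefficient of $\pa_t^{n-m}$ at $t=0$. By (b),
$S_m(x)=D_m(x)$. Finally, $\tau^{n-m}\Phi=\pa_x^{n-m}\Phi$.
\end{proof}

\section{The differential equations}    \label{main}

\subsection{The Hecke operator as an average}

Put $\phi(p)=\pi(pg)$, so that $p=(\mcP,x,\ga)$ determines the point
$\zeta(p)=(\phi(p),\mcP,x)$ of $Z$. Let $L_1=gL_0$. For $i<n$,
conjugation by $g$ multiplies $E_{in}$ by $t^{-1}$ and $E_{ni}$ by
$t$, and it fixes the other matrix units. Hence the spaces
$$
T=L_0/(L_0\cap L_1),\qquad T'=L_1/(L_0\cap L_1)
$$
have bases $\{E_{ni}\}_{i<n}$ and $\{E_{in}[-1]\}_{i<n}$. Let
$\bfe\in(L_1:L_0)=\det T'\otimes(\det T)^{-1}$ be the vector given by
these bases. By \eqref{taut}, the fiber of $\phi^*K_{\Bun}$ at $p$ is
\begin{equation}    \label{fiber}
\Delta_p(L_1)=\Delta_p(L_0)\otimes(L_1:L_0).
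\end{equation}
So the formula $\kappa=\beta(\kappa)\otimes\bfe$ defines an
isomorphism $\beta:\phi^*K_{\Bun}\to\pi^*K_{\Bun}$. For $f\in
V_G(\omega_1)$, set
$$
v=|\beta|(\phi^*f).
$$
Both $\zeta$ and $\beta$ depend only on $\ga$ modulo $t$, and $q_1^*f$
is smooth. Thus $v$ is a smooth section on $M_1$, and $v\in\mcC$.

\begin{lemma}    \label{average}
An isomorphism \eqref{b} exists and is unique up to a locally constant
factor. There is a locally constant function $c$ on $\Bun_G$ such that
$$
\wh H_{\omega_1}f=c\int_{PU_n}h\cdot v\;dh,
$$
where $dh$ is the Haar measure.
\end{lemma}

\begin{proof}
The section $\ga$ identifies $Z_{\mcP,x}$ with a homogeneous space of
$G[[t]]$, in such a way that $h$ takes $\zeta(p)$ to $\zeta(ph)$. The
stabilizer of $\zeta(p)$ has Lie algebra $L_0\cap L_1$. So
$T=\g_\mcP/(\g_\mcP\cap\g_\mcF)$ is the tangent space of $Z_{\mcP,x}$
at $\zeta(p)$, where $\mcF=\phi(p)$. The Killing form pairs $T$ with
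$T'=\g_\mcF/(\g_\mcP\cap\g_\mcF)$, with values in
$\OO_X(x)/\OO_X=K_X^{-1}|_x$, and our two bases are dual up to a
constant. This identifies $\det T'\otimes(\det T)^{-1}$ with the fiber
of $K_2^2\otimes q_3^*K_X^{1-n}$, independently of $\ga$ and $z$. Now
\eqref{fiber} gives \eqref{b}.

Two isomorphisms \eqref{b} differ by a regular function on $Z$. It
comes from $\Bun_G$, since the fibers of $q_2$ are connected and
projective. A regular function on $\Bun_G$ is locally constant,
because the affine Grassmannian surjects onto $\Bun_G$ \cite{DS} and
each of its $n$ components is an increasing union of connected
projective varieties.

We may therefore compute with the $b$ just constructed. Let
$\alpha_p\in K_2|_{\zeta(p)}$ be the volume form dual to the basis
$\{E_{ni}\}$ of $T$. Then $\bfe$ corresponds to a constant multiple of
$\alpha_p^2\,dz^{1-n}$. So, up to a constant, the value of
$|b|(q_1^*f)$ at $\zeta(ph)$ is $v(ph)|\alpha_{ph}|^2$. The group
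$PU_n$ acts transitively on $Z_{\mcP,x}\simeq\mP^{n-1}$, and $h$ takes
$\alpha_p$ to $\alpha_{ph}$. Hence the $|\alpha_{ph}|^2$, $h\in PU_n$,
are the values of an invariant density, whose total mass depends only
on $n$. This density is a multiple of the image of $dh$.
\end{proof}

\subsection{The last column}

\begin{lemma}    \label{column}
$A_{in}v=0$ for $i=1,\ldots,n$.
\end{lemma}

\begin{proof}
We have $A_{in}=g\xi g^{-1}$ in $\mathfrak a$, where $\xi=E_{in}$ if
$i<n$ and $\xi=\tau$ if $i=n$. Indeed,
$g\tau g^{-1}=\tau+(\pa_tg)g^{-1}=\tau+E_{nn}[-1]$. In both cases
$\xi$ preserves $L_0$ and does not change the underlying bundle. So
for $h=e^{\ep A_{in}}$,
$$
hL_1=L_1,\qquad\phi(ph)=\pi(pg\,e^{\ep\xi})=\phi(p).
$$
In particular, the vector field $A_{in}$ annihilates all smooth
functions pulled back by $\phi$. By \eqref{half}, it remains to show
that $A_{in}\nu=0$ for $\nu=\beta(\phi^*\kappa)$, where $\kappa$ is a
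local holomorphic section of $K_{\Bun}$.

The values of $\phi^*\kappa$ at $ph$ and at $p$ agree under
$\Delta_{ph}(L_1)=\Delta_p(hL_1)=\Delta_p(L_1)$. By \eqref{taut}, this
says that $\nu(ph)\otimes h\bfe=\nu(p)\otimes\bfe$, where
$h\bfe\in(L_1:hL_0)$. Hence
$$
\nu(ph)=\nu(p)\otimes\ell,\qquad
\ell=\bfe\otimes(h\bfe)^{-1}\in(hL_0:L_0).
$$
Clearly $\ell\equiv1\bmod\ep$. Since $A_{in}$ has degree $-1$, the map
$h$ preserves degrees when $\deg\ep=1$. So $\bfe$ and $h\bfe$ are
homogeneous of the same degree, and $\ell$ has degree $0$. By
\eqref{homog}, $\ell=\ell_{A_{in}}$, and \eqref{lift} gives
$A_{in}\nu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

Every term of \eqref{C} ends in some $A_{in}$, so $Cv=0$ by Lemma
\ref{column}. The section $v(ph)$ is smooth in $(p,h)\in M_1\times
PU_n$ and $PU_n$ is compact, so we may differentiate under the
integral sign. By Corollary \ref{sigmaC}, Lemma \ref{average} and
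Proposition \ref{cdet}(1),
$$
\sigma\cdot\wh H_{\omega_1}f=c\int_{PU_n}C(h\cdot v)\,dh
=c\int_{PU_n}h\cdot(Cv)\,dh=0.
$$
The operator $\wh H_{\omega_1}$ commutes with complex
conjugation. Applying the equation just proved to $\ol f$ and
conjugating, we get $\ol\sigma\cdot\wh H_{\omega_1}f=0$.\qed

\begin{remark}
We have oriented $Z$ so that the fibers of $q_2\times q_3$ are the
orbits $\on{Gr}_{\omega_1}$, as in \cite{EFK1}, Sect. 5.4. The
opposite orientation replaces $g$ by $g^{-1}$ and gives $\wh
H_{\omega_{n-1}}$. The same proof applies to it, with the matrix
$(\delta_{ij}\tau-E_{ji}[-1])$ in place of $A$. Modulo $I[\tau]$, the
column determinant of this matrix is
$(\tau-E_{11}[-1])\cdots(\tau-E_{nn}[-1])$. So $\wh H_{\omega_{n-1}}$
is annihilated by the formal adjoint of $\sigma$ along $X$.\qed
\end{remark}

\end{document}
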